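\documentclass[11pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\providecommand{\RR}{{\mathbb{R}}}
\providecommand{\ZZ}{{\mathbb{Z}}}
\providecommand{\TM}{{\mathbb{T}M}}
\providecommand{\QED}{{\hfill{} $\Box$}}
\providecommand{\Op}{{\rm Op}}
\providecommand{\Sy}{{\cal S}}
\providecommand{\DD}{{\cal D}}
\providecommand{\EE}{{\cal E}}
\providecommand{\FF}{{\cal F}}
\providecommand{\fg}{{\mathfrak g}}
\providecommand{\fh}{{\mathfrak h}}
\providecommand{\fn}{{\mathfrak n}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{The Index of Hypoelliptic Operators\\ with Slowly Varying Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}
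Van Erp showed that the Atiyah-Singer formula gives the index of a differential operator on a closed foliated manifold whose weighted principal symbol is invertible. We prove the same formula with no foliation, no filtration and no homogeneity. We assume a polynomial bound on the inverse of the full symbol, and one inequality for its first derivatives. The symbol may be taken in local coordinates, or with respect to local torsion-free connections, and the local choices need not be compatible. The theorem covers all scalar hypoelliptic differential operators of type $(\rho,\delta)$ with $\delta<\rho$, and operators of nonzero index that are not maximally hypoelliptic for any filtration. It fails at the endpoint of the inequality, and it fails for connections with torsion.

}

\section{Introduction}

In [vE2] van Erp solved the index problem for the Heisenberg calculus of a foliation. Vector fields along the leaves have order one, and transverse vector fields have order two. If the resulting principal symbol of a differential operator is invertible, then the operator is Fredholm, and its index is obtained by inserting this symbol in the formula of Atiyah and Singer. The attraction of this result is that the symbol is an ordinary matrix function on $T^*M$, which can be read off from the coefficients.

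Later work followed the path opened by the contact case [vE1], in which the symbol lives in a noncommutative algebra. Baum and van Erp [BvE] completed the solution for contact manifolds. Mohsen [Mo1] and Goffeng and Kuzmin [GK] treated filtered manifolds. The most general theorem in this direction is due to Mohsen [Mo2]. It applies whenever the operator and its adjoint are {\em maximally hypoelliptic}, in the sense of [AMY], for a possibly singular filtration of the vector fields. All of these results require a filtration, and a principal part that is homogeneous for it.

An older theorem of H\"ormander [H\"o2] requires no homogeneity. It extends the Atiyah-Singer formula to hypoelliptic operators of type $(\rho,\delta)$ with $1-\rho\le\delta<\rho$. Hypoellipticity itself needs only $\delta<\rho$ [H\"o1]. The extra inequality makes the calculus independent of coordinates, but it forces $\rho>\frac12$. It therefore excludes the operators of [vE2], which have type $(\frac12,0)$ in foliation charts. Safarov [Sa] developed a calculus for smaller $\rho$ by means of a linear connection. For a torsion-free connection with curvature, his composition theorem assumes $\rho>\frac13$ (see [GR] for a recent account).

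In this paper we prove an index theorem for differential operators that is free of these restrictions. Roughly, we ask that the relative rate of change of the full symbol in $\xi$, multiplied by its relative rate of change in $x$, be $O(|\xi|^{-\varepsilon})$ for some $\varepsilon>0$. The theorem contains the index formula of [vE2]. It removes the condition $1-\rho\le\delta$, and so it applies to all hypoelliptic operators of constant strength. It also gives the index of operators built from the wave operator of a Lorentz metric, to which neither [Mo2] nor [H\"o2] applies. We do not treat pseudodifferential operators, and we do not recover the theorems with noncommutative symbols. Such symbols already occur at $\varepsilon=0$, and we show that our formula is false there.

The proof has two main ingredients. The first is algebraic. For a torsion-free connection, every curvature term in the composition formula for symbols can be rewritten using commutators of horizontal derivatives, and this eliminates the threshold $\frac13$. McKeag and Safarov observed a cancellation of this kind for functions of a Riemannian Laplacian, by an indirect argument [MS, Section 4]. Our argument is modeled on the first equation of Kashiwara and Vergne [KV], and on its version for symmetric spaces due to Rouvi\`ere [Ro]. The second ingredient is analytic. Our one inequality implies estimates for all derivatives of the symbol, with variable weights like those of Beals and Fefferman [BF], and it forces the local symbols to agree at infinity. With these two facts we construct a parametrix on the ordinary tangent groupoid of Connes [Co].

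\section{The Index Formula for Slowly Varying Symbols}

Let $M$ be a closed manifold of dimension $n$, and let
\[ P\;\colon\; C^\infty(E)\to C^\infty(F)\]
be a differential operator of order $d$ between complex vector bundles of equal rank. We fix auxiliary metrics to measure covectors and matrices, and to define the formal adjoint $P^*$.

Suppose that over an open set $U\subseteq M$ we are given a torsion-free connection $\nabla$ on the tangent bundle, and a connection on $E$. For a section $f$ and small $u\in T_xM$, let $f_x(u)\in E_x$ be the parallel transport of $f(\exp_xu)$ back along the geodesic. The {\em symbol} of $P$ for these connections ([Wi], [Sa]) is the unique section $p$ of ${\rm Hom}(\pi^*E,\pi^*F)$ over $T^*U$ that is polynomial in the fibers and satisfies
\[ (Pf)(x)=p(x,D_u)f_x(u)|_{u=0},\qquad D_u=-i\partial_u.\]
Here $\pi\colon T^*M\to M$ is the projection. A coordinate system and a frame of $E$ define flat connections. For these, the symbol of $\sum a_\alpha\partial^\alpha$ is the usual full symbol $\sum a_\alpha(x)(i\xi)^\alpha$.

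In local coordinates we have the {\em vertical} and {\em horizontal} vector fields on $T^*U$,
\[ V_j=\frac{\partial}{\partial\xi_j},\qquad
H_j=\frac{\partial}{\partial x_j}+\sum_{k,l}\Gamma^l_{jk}\,\xi_l\,\frac{\partial}{\partial\xi_k},\]
where $\Gamma^l_{jk}$ are the Christoffel symbols of $\nabla$. They act on $p$ entry by entry in local frames. Where $p$ is invertible we write
\[ |p^{-1}Vp|=\sum_j|p^{-1}V_jp|,\qquad |p^{-1}Hp|=\sum_j|p^{-1}H_jp|.\]

\begin{definition}\label{defSlow}
The symbol $p$ is {\em slowly varying} if there are $N\ge0$ and $0<\varepsilon\le1$ such that, locally uniformly in $x\in U$ and for large $|\xi|$, it is invertible and satisfies
\begin{gather}
|p^{-1}|\le C|\xi|^N,\label{eqA}\\
\big(|p^{-1}Vp|+|\xi|^{-1}\big)\big(|p^{-1}Hp|+|p^{-1}||p|\big)\le C|\xi|^{-\varepsilon}.\label{eqB}
\end{gather}
\end{definition}
The term $|p^{-1}||p|$ equals $1$ for scalar operators. For systems it makes (\ref{eqB}) independent of the frames. The condition does depend on $\nabla$.

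\begin{theorem}\label{thmMain}
Suppose that $M$ is covered by open sets $U_i$, each with a torsion-free connection and a connection on $E$ for which the symbol $p_i$ of $P$ is slowly varying.

{\rm (a)} Locally uniformly over $U_i\cap U_j$ we have $p_i^{-1}p_j\to1$ as $|\xi|\to\infty$. Hence, for a subordinate partition of unity $\{\phi_i\}$, the section $\sigma(P)=\sum\phi_ip_i$ is invertible outside a compact set, and its class in $K^0(T^*M)$ is independent of all choices.

{\rm (b)} The operators $P$ and $P^*$ are hypoelliptic, and $P\colon C^\infty(E)\to C^\infty(F)$ is Fredholm.

{\rm (c)} The index of $P$ is
\[ {\rm dim\,Ker}\,P-{\rm dim\,Ker}\,P^*=\int_{T^*M}{\rm Ch}(\sigma(P))\wedge{\rm Td}(M).\]
\end{theorem}
The orientation and the Todd class are those of the elliptic formula. By (b), the same number is the index of the $L^2$ closure of $P$ whenever that closure has closed range, as it does in [vE2].

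\begin{corollary}\label{corCases}
Theorem \ref{thmMain} applies if each point has a neighborhood with coordinates and frames in which the full symbol $p$ satisfies one of the following conditions for large $|\xi|$.

{\rm (i)} {\rm (Type $(\rho,\delta)$.)} For some $0\le\delta<\rho\le1$ we have (\ref{eqA}) and
\[ |p^{-1}\partial_\xi p|\le C|\xi|^{-\rho},\qquad |p^{-1}\partial_xp|+|p^{-1}||p|\le C|\xi|^{\delta}.\]

{\rm (ii)} {\rm (Constant strength.)} There is a scalar hypoelliptic polynomial $w(\xi)$ with $|p|\le C|w|$ and $|p^{-1}|\le C|w|^{-1}$.

{\rm (iii)} {\rm (Arbitrary weights.)} For some positive weights $w_1,\ldots,w_n$ of the variables $\xi_j$, the part of $p$ of highest weighted degree is invertible for $\xi\ne0$.
\end{corollary}
{\bf Proof.}
In case (i), use the flat connections and take $\varepsilon=\rho-\delta$.

In case (ii) there is $0<\rho<1$ with $|\partial^\alpha w|\le C|w||\xi|^{-\rho|\alpha|}$ [H\"o3, Section 11.1]. So $|w|$ is bounded below for large $|\xi|$, and $|p(x,\xi+\eta)|\le C|w(\xi)|$ for $|\eta|\le|\xi|^\rho$. Since $p$ is a polynomial, it follows that $|\partial_\xi p|\le C|w||\xi|^{-\rho}$. The entries of $p(x,\cdot)$ lie in the finite dimensional space of polynomials that are $O(|w|)$ at infinity, and therefore so do their $x$-derivatives. Thus (i) holds with $\delta=0$.

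In case (iii), let $m$ be the weighted degree and $\Lambda=\sum|\xi_j|^{1/w_j}$. Then $p$ and $\partial_xp$ are $O(\Lambda^m)$, while $p^{-1}=O(\Lambda^{-m})$ and $V_jp=O(\Lambda^{m-w_j})$. Thus (i) holds with $\delta=0$ and $\rho=\min w_j/\max w_j$.

\QED

The formula of [vE2] is case (iii) in the charts of a foliation $\FF\subset TM$, with weights $1$ and $2$. Indeed, a change of the splitting $T^*M\cong\FF^*\oplus(TM/\FF)^*$ alters the weighted principal symbol $\sigma_\FF(P)$ by terms of lower weighted degree. Hence $p_i^{-1}\sigma_\FF(P)\to1$, and $\sigma_\FF(P)$ has the same class as $\sigma(P)$.

Sections 3 to 6 contain the proof of Theorem \ref{thmMain}. Examples follow in Section 7.

\section{The Symbolic Calculus of a Torsion-Free Connection}

This section is local. We fix coordinates, frames, and finitely many torsion-free connections. A {\em word} is a product, possibly empty, of the vertical letters $V_j$ and the horizontal letters $H_j$ of these connections. A word, or a pair of words, is {\em balanced of degree $k$} if it contains in total exactly $k$ vertical letters and at most $k$ horizontal letters.

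\begin{proposition}\label{propCalc}
{\rm (a)} Let $a,b$ be the symbols of two composable differential operators, for a torsion-free connection $\nabla$ and given connections on the bundles. The symbol of their product is $\sum_{k\ge0}B_k(a,b)$, where $B_0(a,b)=ab$ and
\[ B_k(a,b)=\sum\,(Wa)\,c\,(W'b)\,c'\]
is a finite sum over balanced pairs $(W,W')$ of degree $k$ in the letters of $\nabla$.

{\rm (b)} Let $p,p'$ be the symbols of one operator, for torsion-free connections $\nabla,\nabla'$ and any two connections on $E$. Then $p=\sum_{k\ge0}T_kp'$, where $T_0=1$ and
\[ T_kp'=\sum\,(Wp')\,c\]
is a finite sum over balanced words of degree $k$ in the letters of $\nabla$ and $\nabla'$.

In both cases $c,c'$ are smooth matrix functions of $x$ that do not depend on the operators.
\end{proposition}
The content of the proposition is that no coefficient depends on $\xi$. The sums over $k$ are finite, because a word with $k$ vertical letters lowers the degree of a homogeneous polynomial by $k$.

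We prepare for the proof with two facts about geodesics. Let $R$ be the curvature of $\nabla$, and write $\nabla'_ac=\nabla_ac+\Theta(a)c$. The absence of torsion gives
\begin{equation}\label{eqBianchi}
R(a,b)c=-R(b,c)a-R(c,a)b,\qquad \Theta(a)c=\Theta(c)a,
\end{equation}
and the same identities hold for all covariant derivatives of $R$ and $\Theta$.

We consider polynomials in $u,v\in T_xM$ with coefficients that are smooth in $x$. The {\em trees} form the smallest set of $T_xM$-valued polynomials that contains $u$ and $v$ and is closed under the operations
\begin{equation}\label{eqTree}
(\nabla^lR)(t_1,\ldots,t_l;a,b)\,c,\qquad (\nabla^l\Theta)(t_1,\ldots,t_l;a)\,c\qquad(l\ge0)
\end{equation}
applied to trees $t_i,a,b,c$. Every tree is homogeneous. Trees other than $u,v$ are called {\em nontrivial}. Let $\tau_u$ be parallel transport from $x$ to $\exp_xu$.

\begin{proposition}\label{propTrees}
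The Taylor series of the maps
\[ m(u,v)=\exp_x^{-1}\big(\exp_{\exp_xu}(\tau_uv)\big),\qquad m(u)=\exp_x^{-1}(\exp'_xu)\]
have linear terms $u+v$ and $u$ respectively. Each higher term is a linear combination of nontrivial trees. For the first map only $R$ occurs.
\end{proposition}
The first map is the double exponential studied by Gavrilov [Ga].

\vskip 6pt
\noindent{\bf Proof.}
Fix $x$, and regard $\varphi=\exp_x^{-1}$ as a vector valued function near $x$. At $x$, the tensor $\nabla\varphi$ is the identity, and the symmetrization of $\nabla^k\varphi$ vanishes for $k\ge2$.

We claim that for $k\ge2$ and trees $t_i$, the value at $x$ of $\nabla^k\varphi(t_1,\ldots,t_k)$ is a linear combination of nontrivial trees. By the Ricci identity and the Leibniz rule, an exchange of two adjacent arguments changes this expression by a sum of terms $\pm\nabla^{j}\varphi(t'_1,\ldots,t'_j)$. Here $1\le j\le k-2$, and the $t'_i$ are trees of which at least one is nontrivial. Since the symmetrization vanishes, the claim follows by induction on $k$.

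The Taylor series of the first map is
\[ \sum_{j,k}\frac{1}{j!\,k!}\,\nabla^{j+k}\varphi(u,\ldots,u,v,\ldots,v),\]
with $j$ copies of $u$ and $k$ copies of $v$, so the claim applies. For the second map, the curve $y(t)=\exp'_x(tu)$ satisfies $\nabla_{\dot y}\dot y=-\Theta(\dot y)\dot y$. Hence the $k$-th derivative of $\varphi(y(t))$ at $t=0$ is a linear combination of terms $\nabla^j\varphi(t_1,\ldots,t_j)$, with trees $t_i$ of total degree $k$. If $j=1<k$ such a term is a nontrivial tree, and if $j\ge2$ the claim applies.

\QED

A field $A$ of endomorphisms of $TM$ defines the vertical vector field $\hat A=\sum A^l_k\,\xi_l\,V_k$. Let $\fh_l$ be the set of $A$ for which $\hat A$ is a combination, with coefficients that are smooth functions of $x$, of words of length at most $l$ in the horizontal letters. Evaluation on functions that are linear in $\xi$ gives
\[ [H_i,H_j]=\widehat{R(\partial_i,\partial_j)},\quad H'_j-H_j=\widehat{\Theta(\partial_j)},\quad
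[H_j,\hat A]=\widehat{\nabla_jA},\quad [\hat A,\hat B]=\widehat{[A,B]}.\]
Therefore $[\fh_k,\fh_l]\subseteq\fh_{k+l}$. Moreover, the endomorphisms obtained by evaluating $\nabla^lR$ and $\nabla^l\Theta$ on vector fields lie in $\fh_{l+2}$ and $\fh_{l+1}$ respectively.

Let $\fg$ be the span of all products of a monomial in $(u,v)$ of some degree $l\ge1$ with an element of $\fh_l$. This is a graded Lie algebra. It contains
\[ (\nabla^lR)(t_1,\ldots,t_l;a,b),\qquad(\nabla^l\Theta)(t_1,\ldots,t_l;a)\]
whenever the arguments are polynomials without constant term. A vector field in the variables $(u,v)$ is called {\em tangential} if it has the form
\[ Y=(Au)\cdot\partial_u+(A'v)\cdot\partial_v,\qquad A,A'\in\fg.\]
It has degree $k$ if $A$ and $A'$ are homogeneous of degree $k$.

\begin{proposition}\label{propKV}
For the first map of Proposition \ref{propTrees} there is an identity of formal power series
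\[ e^{i\xi\cdot m(u,v)}=\sum_{k\ge0}\Phi_k\,e^{i\xi\cdot(u+v)},\]
where $\Phi_0=1$, and $\Phi_k$ is a linear combination of products of tangential fields of total degree $k$, independent of $\xi$. The same holds for the second map, with $v$ omitted.
\end{proposition}
{\bf Proof.}
We treat both maps together, omitting $v$ throughout for the second. Put $\fn=\fg u+\fg v$. By (\ref{eqTree}), a nontrivial tree has the form $t=Kc$ with $K\in\fg$. By (\ref{eqBianchi}), for every vector valued polynomial $z$ without constant term,
\begin{equation}\label{eqMove}
Kz\in\fg a+\fg b,
\end{equation}
where we put $b=a$ if $K$ comes from $\Theta$.

First we show that $\fg t\subseteq\fn$ for every tree $t$. This is clear for $u$ and $v$. For $t=Kc$ and $A\in\fg$, (\ref{eqMove}) gives
\[ At=[A,K]c+K(Ac)\in\fg c+\fg a+\fg b,\]
and we use induction on the degree. It follows that every nontrivial tree $t=Kc$ lies in $\fn$. It also follows that, for tangential $Y$,
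\[ Yt=(YK)c+K(Yc)\in\fn,\]
because $YK\in\fg$ and (\ref{eqMove}) applies to $z=Yc$.

Let $m_k$ be the term of degree $k$ in $m$. By what we just proved, we can choose tangential fields $Y_k$ of degree $k\ge1$ recursively so that
\[ Y_k(u+v)=-k\,m_{k+1}-\sum_{1\le j<k}Y_j\,m_{k+1-j},\]
since the right hand side is an element of $\fn$ of degree $k+1$. Put $Y=\sum Y_k$, and let $\EE=u\cdot\partial_u+v\cdot\partial_v$ be the Euler field. The recursion says that $(\EE+Y)m=m$.

Define $\Phi=\sum\Phi_k$ by $\Phi_0=1$ and $k\Phi_k=-\sum_{j=1}^kY_j\Phi_{k-j}$. Since $[\EE,\Phi_k]=k\Phi_k$, we have $(\EE+Y)\Phi=\Phi\EE$. If $f$ is a homogeneous polynomial of degree $l$, then $f(m)$ and $\Phi(f(u+v))$ both solve the equation $(\EE+Y)G=lG$, and they agree in degrees $\le l$. The lowest term of a nonzero solution has degree $l$, so the two are equal. Now apply this to each term of the exponential series.

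\QED

\noindent{\bf Proof of Proposition \ref{propCalc}.}
(a) Apply the product of the two operators to a section with $f_x(w)=e^{i\xi\cdot w}e$, where $e$ is a fixed vector. We find that the symbol of the product is
\begin{equation}\label{eqProduct}
a(x,D_u)\Big[g_1(x,u)\;b^u(x,D_v)\big(g_2(x,u,v)\,e^{i\xi\cdot m(u,v)}\big)\Big]_{u=v=0}.
\end{equation}
Here $b^u(x,\eta)=b(\exp_xu,\tau_u\eta)$. The smooth matrices $g_1,g_2$ come from parallel transport in the bundles, and equal $1$ at the origin.

The curve $(\exp_xtu,\tau_{tu}u,\tau_{tu}\eta)$ in $TM\oplus T^*M$ is an integral curve of the vector field $\sum u_jH_j-\sum\Gamma^l_{jk}u_ju_k\,\partial/\partial u_l$. So the Taylor series of $b^u$ is $\sum u^\alpha W_\alpha b$, where $W_0=1$ and $W_\alpha$ is a combination of horizontal words of length at most $|\alpha|$.

For a polynomial $\theta(\xi',\xi'')$ and a power series $G$, put $\ang{\theta,G}=\theta(D_u,D_v)G|_{u=v=0}$. Expand $g_1,g_2,b^u$ and use Proposition \ref{propKV}. Then (\ref{eqProduct}) becomes a sum of terms
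\[ \big\langle\, a(x,\xi')\,c\,(W_\alpha b)(x,\xi'')\,c',\;u^{\alpha+\beta}v^\nu\,\Phi_l\,e^{i\xi\cdot(u+v)}\big\rangle.\]
We have
\[ \ang{\theta,u_jG}=\ang{-i\,\partial\theta/\partial\xi'_j,G},\qquad
\ang{\theta,(Au)\cdot\partial_uG}=\ang{\hat A\theta,G},\]
with $\hat A$ acting in $\xi'$, and likewise for $v$ and $\xi''$. Use these rules to move all factors to the left, and finish with $\ang{\theta,e^{i\xi\cdot(u+v)}}=\theta(\xi,\xi)$. A tangential field of degree $j$ produces $j$ vertical letters and one field $\hat A$ with $A\in\fh_j$, which accounts for at most $j$ horizontal letters. In all there are $k=|\alpha|+|\beta|+|\nu|+l$ vertical letters and at most $|\alpha|+l$ horizontal ones. Moving functions of $x$ out of a word can only remove horizontal letters. The term with $k=0$ is $ab$.

(b) In the same way, $p(x,\xi)=p'(x,D_u)\big(g(x,u)e^{i\xi\cdot m(u)}\big)|_{u=0}$ with $g(x,0)=1$. Repeat the argument with one variable.

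\QED

Every finite jet at a point of $T^*M$ is the jet of a fiberwise polynomial. So an identity between multidifferential operators can be checked on polynomial symbols, where homogeneity separates the terms $B_k$. It follows that, for global connections, the $B_k$ are globally defined, and that
\[ a\star b=\sum_{k\ge0}h^kB_k(a,b)\]
is an associative product on formal power series in $h$ with smooth coefficients, over any open subset of $T^*M$. Its unit is $1$.

\section{The Formal Inverse of the Symbol}

We now assume the hypotheses of Theorem \ref{thmMain}. We may take the cover to be finite, with the same $N$ and $\varepsilon$ for all $p_i$. Put $\gamma=\varepsilon/3$.

Fix $x_0\in M$, with coordinates and frames near it. Number the sets that contain $x_0$ as $U_1,\ldots,U_I$. Words are now formed from the $V_j$ and the horizontal letters $H^i_j$ of all the connections $\nabla^1,\ldots,\nabla^I$.

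\begin{proposition}\label{propScales}
For $x$ near $x_0$ and large $\lambda=|\xi|$ there are numbers $r=r(x,\xi)$ and $s=s(x,\xi)$ with
\begin{equation}\label{eqRange}
rs=\lambda^\gamma,\qquad\lambda^{2\gamma-1}\le r\le\lambda^{-\gamma},
\end{equation}
such that, for every word $W$ with $j$ horizontal and $k$ vertical letters,
\begin{equation}\label{eqWords}
|p_1^{-1}Wp_1|\le C_W\,r^{-j}s^{-k}\qquad\mbox{at }(x,\xi).
\end{equation}
\end{proposition}
We will need no regularity of $r$ and $s$ as functions of $(x,\xi)$.

\vskip 6pt
\noindent{\bf Proof.}
Fix $z=(x,\xi)$. For the moment let $r,s$ be any two numbers that satisfy (\ref{eqRange}), so that $\lambda^{2\gamma}\le s\le\lambda^{1-\gamma}$. All constants below are independent of $z$ and $r$. We use the {\em scaled} letters $rH^i_j$ and $sV_j$, and the matrix functions
\[ f_i=p_1(z)^{-1}p_i,\qquad f=f_1.\]

{\em Step 1: reduction to polynomials of bounded degree.}
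Consider covectors over a fixed small neighborhood of $x_0$, with length between $\lambda/2$ and $2\lambda$. In this region a scaled word of length $l$ applied to $f$ is $O(\lambda^{N+d-\gamma l})$, because $r$ and $s/\lambda$ are at most $\lambda^{-\gamma}$. Fix $L$ with $N+d-\gamma L\le-1$. Then each scaled word of length $\ge L$ applied to $f$ is $O(\lambda^{-1})$. Put
\[ \|g\|=\max\,|Wg(z)|,\]
where the maximum is over the scaled words of length $<L$, including the empty word. Since $f(z)=1$ we have $\|f\|\ge1$, and so $\|Wf\|\le C_W\|f\|$ for every scaled word $W$.

Let $X_1,\ldots,X_\ell$ be the list of all scaled letters, repeated $L$ times. Use their flows to define
\[ z(t)=e^{t_\ell X_\ell}\cdots e^{t_1X_1}z,\qquad t\in[0,1]^\ell,\]
and let $\Omega$ be the set of these points. Each flow moves the base point by $O(\lambda^{-\gamma})$ and the covector by $O(\lambda^{1-\gamma})$, so $\Omega$ lies in our region. For $g=Wf$, Taylor's formula along each flow in turn gives
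\[ g(z(t))=\sum_{|\alpha|<L}\frac{t^\alpha}{\alpha!}\,X_1^{\alpha_1}\cdots X_\ell^{\alpha_\ell}g(z)+O(\lambda^{-1}).\]
Every scaled word of length $<L$ occurs in this sum. All norms on the polynomials in $t$ of degree $<L$ are equivalent. For two such matrix polynomials, compactness of the unit sphere also gives $\sup|G|\,\sup|G'|\le C\sup(|G||G'|)$ on the cube. Therefore, for scaled words $W$ and scaled letters $X,X'$,
\begin{gather}
\sup_\Omega|Wf|\le C_W\|f\|,\label{eqSup}\\
\|Xf\|\le C\sup_\Omega|Xf|+C\lambda^{-1},\label{eqOne}\\
\|Xf\|\,\|X'f\|\le C\sup_\Omega\big(|Xf||X'f|\big)+C\lambda^{-1}\|f\|.\label{eqTwo}
\end{gather}

{\em Step 2: use of the hypothesis.}
Since $r\le1$, a balanced word of degree $k$ is a scaled word multiplied by a number at most $(rs)^{-k}=\lambda^{-\gamma k}$. So Proposition \ref{propCalc}(b) and (\ref{eqSup}) give, for every scaled letter $X$,
\begin{equation}\label{eqCompare}
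|f_i-f|+|X(f_i-f)|\le C\lambda^{-\gamma}\|f\|\qquad\mbox{on }\Omega.
\end{equation}
Now let $X=sV_k$ and $X'=rH^i_j$. We have $Xf_i=f_i\cdot p_i^{-1}Xp_i$, and likewise for $X'$. Thus (\ref{eqB}) for $p_i$ implies that, on $\Omega$,
\[ |Xf_i||X'f_i|\le Crs\lambda^{-\varepsilon}\|f\|^2,\quad
|Xf_i|\le Cs\lambda^{-\varepsilon}\|f\|,\quad
|X'f_i|\le Cr\lambda^{1-\varepsilon}\|f\|.\]
Let $a(r)$ be the maximum of $\|Xf\|/\|f\|$ over the vertical scaled letters, and $b(r)$ the maximum over the horizontal ones. Combining the last three inequalities with (\ref{eqSup})--(\ref{eqCompare}) and $\varepsilon=3\gamma$, we obtain
\[ a(r)\,b(r)\le C\lambda^{-\gamma},\qquad a(\lambda^{-\gamma})\le C\lambda^{-\gamma},\qquad b(\lambda^{2\gamma-1})\le C\lambda^{-\gamma}.\]

{\em Step 3: the choice of $r$.}
The functions $a,b$ are continuous on the interval in (\ref{eqRange}). For large $\lambda$ the closed sets $\{a\le\frac12\}$ and $\{b\le\frac12\}$ are nonempty and cover the interval, so they have a point $r$ in common. For this $r$, every nonempty scaled word of length $<L$ satisfies $|Wf(z)|\le\frac12\|f\|$. Hence the maximum that defines $\|f\|$ is attained at the empty word, and $\|f\|=1$. Now (\ref{eqWords}) follows from (\ref{eqSup}).

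\QED

From now on $\nabla=\sum\phi_i\nabla^i$, which is a torsion-free connection on $M$. We fix global connections on $E$ and $F$, and let $p$ be the corresponding global symbol of $P$.

Put $\rho=2\gamma$. Let $\Sy^\mu$ be the class of symbols that satisfy, in local coordinates,
\[ |\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\,(1+|\xi|)^{\mu-\rho|\alpha|+(1-\rho)|\beta|}.\]
As a space of functions on $T^*M$ this class is independent of coordinates. We will not use any composition theorem for it.

\begin{proposition}\label{propInverse}
Locally uniformly over $U_i$ we have $p_i^{-1}p=1+O(|\xi|^{-\gamma})$. Outside a compact subset of $T^*M$ the symbol $p$ has a two-sided $\star$-inverse $\sum h^kq_k$, and $q_k$ satisfies the estimates of $\Sy^{N-\gamma k}$ there.
\end{proposition}
{\bf Proof.}
We work near $x_0$, for large $\lambda=|\xi|$. Write $\omega(W)=r^{-j}s^{-k}$ for the weight in (\ref{eqWords}). Say that a matrix function $b$ has {\em order} $\mu$ if $|Wb|\le C_W\lambda^\mu\omega(W)$ for all words $W$. Orders add under multiplication, and smooth functions of $x$ have order $0$.

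Suppose that an invertible function $a$ satisfies (\ref{eqWords}) in place of $p_1$. For a letter $X$,
\[ X(a^{-1}Wa)=a^{-1}XWa-(a^{-1}Xa)(a^{-1}Wa),\qquad X(a^{-1})=-(a^{-1}Xa)\,a^{-1}.\]
By induction,
\[ |W'(a^{-1}Wa)|\le C\omega(W')\omega(W),\qquad |W'(a^{-1})|\le C\omega(W')|a^{-1}|.\]
The horizontal letters of $\nabla$ are $\sum\phi_iH^i_j$, so balanced words that involve them are combinations of balanced words in our letters. A balanced word or pair of degree $k$ has weight at most $\lambda^{-\gamma k}$. Proposition \ref{propCalc} therefore shows that $a^{-1}T_ka$ has order $-\gamma k$, and that $a^{-1}B_k(a,b)$ has order $\mu-\gamma k$ if $b$ has order $\mu$.

Taking $a=p_1$, we get $p=p_1(1+e)$ with $e$ of order $-\gamma$. Since the numbering of the $U_i$ was arbitrary, this proves the first assertion. By the Leibniz rule it also shows that $p$ satisfies (\ref{eqA}) and (\ref{eqWords}), so we may take $a=p$. A right $\star$-inverse of $p$ is given by
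\[ q_0=p^{-1},\qquad q_k=-\sum_{j=1}^kp^{-1}B_j(p,q_{k-j}),\]
and by induction $q_k$ has order $N-\gamma k$. A similar recursion gives a left inverse, and the two agree by associativity.

Finally, $\partial/\partial x_j$ differs from $H^1_j$ by a combination of the fields $\xi_lV_k$. By (\ref{eqRange}), $r^{-1}$ and $\lambda s^{-1}$ are at most $\lambda^{1-\rho}$, and $s^{-1}\le\lambda^{-\rho}$. So a function of order $\mu$ satisfies the estimates of $\Sy^\mu$.

\QED

This proves Theorem \ref{thmMain}(a). Indeed, $p^{-1}\sigma(P)\to1$, so a linear homotopy shows that $[\sigma(P)]=[\pi^*E,\pi^*F,p]$. To compare two covers, apply this to their union.

\section{Fredholm Theory for Slowly Varying Symbols}

We now let symbols depend smoothly on $h\in[0,1]$, with the estimates of $\Sy^\mu$ for every $h$-derivative. For $a\in\Sy^\mu$ let
\[ \check a(x,u,h)=(2\pi)^{-n}\int e^{-i\xi\cdot u}a(x,\xi,h)\,d\xi,\]
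a distributional density on $T_xM$. If $\mu<-n-J$, then $\check a$ is of class $C^J$ in all variables. Multiplication of $\check a$ by $u^\alpha$ lowers $\mu$ by $\rho|\alpha|$. So away from $u=0$ the distribution $\check a$ is smooth, and rapidly decreasing with all its derivatives.

Call $a$ {\em proper} if $\check a$ is supported in a fixed small disk bundle, near which $(x,u)\mapsto(x,\exp_xu)$ is a diffeomorphism. Polynomials are proper, and every symbol becomes proper after a change by an element of $\Sy^{-\infty}$. For proper $a$ and $h>0$ define
\[ \Op_h(a)f(x)=\int\check a(x,u,h)\,f_x(hu)\,du.\]
The differential operator $P_h=\Op_h(p)$ has symbol $p(x,h\xi)$, and $P_1=P$.

Let $\psi$ be a smooth function on $T^*M$ that vanishes near the compact set in Proposition \ref{propInverse} and equals $1$ near infinity. By asymptotic summation there is a proper $q\in\Sy^N$ with
\[ q-\sum_{k<K}h^k\psi q_k\in\Sy^{N-\gamma K}\qquad\mbox{for all }K.\]
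Put $Q_h=\Op_h(q)$.

\begin{proposition}\label{propParametrix}
We have $1-Q_hP_h=\Op_h(s_0)$ and $1-P_hQ_h=\Op_h(s_1)$, where $s_0,s_1$ are proper and $\check s_0,\check s_1$ are smooth on $TM\times[0,1]$. At $h=0$ we have $s_0=1-qp$ and $s_1=1-pq$.
\end{proposition}
{\bf Proof.}
In the coordinates $(x,u)$ on $M\times M$, the kernel of $\Op_h(a)$ is $h^{-n}\check a(x,u/h,h)$. Composition on either side with a differential operator of order $l$ acts on kernels as a differential operator of order $\le l$ with smooth coefficients. Also $P_h=\sum_{l\le d}h^lP^{(l)}$, where $P^{(l)}$ has order $\le l$. Hence the kernel of $P_h\Op_h(a)$ is obtained by replacing $\check a$ with $\DD(h)\check a$, where
\[ \DD(h)=\sum_{|\beta|+|\nu|\le l\le d}h^{l-|\nu|}\,c_{l\beta\nu}(x,hu)\,\partial_x^\beta\partial_u^\nu.\]
The smooth coefficients $c_{l\beta\nu}$ act linearly on matrices. For $K\ge d$, Taylor's formula in $h$ gives
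\[ \DD(h)=\sum_{k<K}h^k\DD_k+h^K\DD'_K(h).\]
The coefficients of $\DD_k$ are polynomials in $u$ whose monomials have degree $\ge k-d$. The coefficients of $\DD'_K(h)$ are sums of smooth functions of $(x,u,h)$ times monomials in $u$ of degree $\ge K-d$. So for any given $J$, the remainder $\DD'_K(h)\check a$ is of class $C^J$ when $K$ is large.

The Fourier transform turns $\DD_k$ into a differential operator on $T^*M$ that maps $\Sy^\mu$ to $\Sy^{\mu+2d-\rho k}$. For polynomial $a$ we have $P_h\Op_h(a)=\Op_h(p\star a)$. So this operator agrees with $B_k(p,\cdot)$ on polynomials, and hence on all symbols.

Now take $a=q$. Since $\rho\ge\gamma$, we have, modulo $\Sy^{N+2d-\gamma K}$,
\[ \sum_{k<K}h^kB_k(p,q)\equiv\sum_{j+k<K}h^{j+k}B_k(p,\psi q_j)\equiv1.\]
The second congruence holds because the middle sum equals $1$ outside a compact set. Thus $\check s_1=\check 1-\DD(h)\check q$ is of class $C^J$ for every $J$. It is supported in our disk bundle, and at $h=0$ its Fourier transform is $1-pq$. The argument for $s_0$ is the same, with $B_k(\cdot,p)$ in place of $B_k(p,\cdot)$.

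\QED

\noindent{\bf Proof of Theorem \ref{thmMain}(b).}
The operator $Q_1$ inverts $P$ on both sides modulo smoothing operators, and its kernel is smooth off the diagonal. Near the diagonal write $\exp_x^{-1}y=G(x,y)(y-x)$ in local coordinates, with $G(x,x)=1$, and substitute $\eta=G^t\xi$. The kernel takes the form
\[ \int e^{i(x-y)\cdot\eta}\,\tilde q(x,y,\eta)\,d\eta,\]
with an amplitude $\tilde q$ of type $(\rho,1-\rho)$. An operator with an amplitude of type $(\rho,\delta)$, where $\rho>0$ and $\delta<1$, maps test functions to smooth functions, extends to compactly supported distributions, and does not enlarge singular supports [Sh, Sections 1 and 2]. The same is true of its adjoint. Hence $P$ and $P^*$ are hypoelliptic. On smooth sections $Q_1P$ and $PQ_1$ differ from the identity by smoothing operators, so $P$ is Fredholm, with cokernel isomorphic to ${\rm Ker}\,P^*$.

\QED

\section{The Index Class on the Tangent Groupoid}

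The tangent groupoid of Connes is
\[ \TM=TM\times\{0\}\;\cup\;M\times M\times(0,1].\]
Its smooth structure at $h=0$ is given by the chart $(x,u,h)\mapsto(x,\exp_xhu,h)$. Restriction to $h=0$ induces an isomorphism $\pi_0\colon K_0(C^*(\TM))\to K^0(T^*M)$. Restriction to $h=1$ takes values in the compact operators, and induces $\pi_1\colon K_0(C^*(\TM))\to\ZZ$. We use the elliptic index theorem in the following form ([Co, II.5], [AS1], [AS3]): for every $\alpha\in K_0(C^*(\TM))$,
\begin{equation}\label{eqConnes}
\pi_1(\alpha)=\int_{T^*M}{\rm Ch}(\pi_0(\alpha))\wedge{\rm Td}(M).
\end{equation}

\begin{proposition}\label{propClass}
There is $\alpha\in K_0(C^*(\TM))$ with $\pi_0(\alpha)=[\pi^*E,\pi^*F,p]$ and $\pi_1(\alpha)={\rm Index}\,P$.
\end{proposition}
{\bf Proof.}
Realize $E$ and $F$ as summands of trivial bundles. Smooth compactly supported kernels on $\TM$ with coefficients in these bundles are then matrices over $C_c^\infty(\TM)$. By Proposition \ref{propParametrix}, the families $S_0=1-Q_hP_h$ and $S_1=1-P_hQ_h$ are such kernels.

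If $S$ is such a kernel and $a$ is proper, then $\Op_h(a)S$ is again such a kernel (compare [vEY]). To see this, take an arrow $g$ with range $(x,h)$, and let $g_u$ be the arrow with coordinates $(x,u,h)$. The value of the product at $g$ is the pairing of $\check a(x,\cdot,h)$ with $u\mapsto S(g_u^{-1}g)$, transported to the fiber at $x$. This function is smooth in $(u,g)$, and $\check a$ is a smooth family of distributions with support in a fixed compact set. So the product is smooth and compactly supported. At $h=0$ the operation multiplies the Fourier transform of $S$ by $a(x,\xi,0)$.

We now use the standard idempotent attached to a parametrix (see [CM]). Put
\[ e=\begin{pmatrix}S_0\\P_h\end{pmatrix}\begin{pmatrix}S_0&(1+S_0)Q_h\end{pmatrix}
=\begin{pmatrix}S_0^2&Q_h(S_1+S_1^2)\\P_hS_0&1-S_1^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\]
The row times the column is $S_0^2+(1+S_0)(1-S_0)=1$, so $e$ is idempotent. By the preceding paragraph, $e-e_0$ is a matrix over $C_c^\infty(\TM)$. Thus $\alpha=[e]-[e_0]$ is an element of $K_0(C^*(\TM))$.

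At $h=1$, the operators $S_0^2$ and $S_1^2$ are the smoothing remainders of the parametrix $(1+S_0)Q_1$. The trace formula for the index gives
\[ \pi_1(\alpha)={\rm Tr}\,S_0^2-{\rm Tr}\,S_1^2={\rm Index}\,P.\]
At $h=0$, the column with entries $s_0,p$ identifies $\pi^*E$ with the range of $e$. Near infinity $e_0$ maps this range isomorphically onto $\pi^*F$, and the composite map is $p$. Hence $\pi_0(\alpha)=[\pi^*E,\pi^*F,p]$.

\QED

Since $[\pi^*E,\pi^*F,p]=[\sigma(P)]$, Proposition \ref{propClass} and (\ref{eqConnes}) prove Theorem \ref{thmMain}(c).

\section{The Scope of the Formula}

We first exhibit operators to which the earlier index theorems do not apply. Let $M$ be a closed spin manifold of even dimension, with a time-oriented Lorentz metric $g$. A unit timelike vector field splits covectors as $\xi=(\tau,\xi')$, with $g(\xi,\xi)=\tau^2-|\xi'|^2$. Let $D\colon C^\infty(E)\to C^\infty(F)$ be a twisted Dirac operator for the Riemannian metric $\tau^2+|\xi'|^2$, with principal symbol $c(\xi)$. For an odd integer $k\ge3$ put
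\[ \Psi(\xi)=\big(g(\xi,\xi)^k,\;\tau^k\xi'\big),\qquad p(x,\xi)=c(\Psi(\xi)).\]
Let $P$ be the operator with symbol $p$ for the Levi-Civita connection of $g$ and any connection on $E$.

\begin{proposition}\label{propLorentz}
The operator $P$ is hypoelliptic and Fredholm, with ${\rm Index}\,P=2\,{\rm Index}\,D$. It is not maximally hypoelliptic for any filtration. No slowly varying symbol $p'$ of $P$, on any open set, satisfies $|p'^{-1}Vp'|\le C|\xi|^{-\rho}$ with $\rho>1/k$.
\end{proposition}
{\bf Proof.}
Write $g$ for $g(\xi,\xi)$. For $|\xi|\ge1$, the quantity $|p|=|p^{-1}|^{-1}=|\Psi|$ is comparable to $|g|^k+|\xi|^{k+1}$. Since $H_jg=0$, we have $|H_jp|\le C|p|$. By Young's inequality,
\[ |V_jp|\le C\big(|g|^{k-1}|\xi|+|\xi|^k\big)\le C|p|\,|\xi|^{-1/k}.\]
So $p$ is slowly varying, with $\varepsilon=1/k$.

The map $\Psi$ is proper and preserves the fibers of $T^*M$. In each fiber the preimages of $(1,0)$ are $(\pm1,0)$, and the Jacobian there is $2k\tau^{1+k(n-1)}>0$. So $\Psi$ has degree $2$. As $[\sigma(P)]=\Psi^*[c]$, Theorem \ref{thmMain} gives ${\rm Index}\,P=2\,{\rm Index}\,D$.

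Suppose that $P$ is maximally hypoelliptic for some filtration. Then $\|Af\|\le C(\|Pf\|+\|f\|)$ in $L^2$, for every differential operator $A$ whose weighted order does not exceed that of $P$. Let $X\ne0$ be a vector field of the least weight that occurs. Since $P$ has ordinary order $2k$, we may take $A=\nabla_X^{2k}$. Testing the estimate on rapidly oscillating sections gives $|\xi(X)|^{2k}\le C|g(\xi,\xi)|^k$. The light cone spans each cotangent space, so $X=0$, a contradiction.

Finally, $|p|$ doubles within a distance $O(|\xi|^{1/k})$ of the light cone. By Theorem \ref{thmMain}(a) we have $|p'|/|p|\to1$. But an estimate with $\rho>1/k$ would make the relative change of $|p'|$ over such distances tend to zero.

\QED

On an even dimensional torus, with any time-oriented Lorentz metric, these operators realize every even integer as an index. We end with two examples which show that the hypotheses of Theorem \ref{thmMain} are sharp.

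\vskip 6pt
\noindent{\bf The formula fails for $\varepsilon=0$.}
On the torus $(\RR/2\pi\ZZ)^2$ consider
\[ P=(\partial_x+\sin x\,\partial_y)^2+\sin^2x\,\partial_y^2+ib\,\partial_y,\qquad
b=\tfrac12(1+\cos x)(1+\tfrac12e^{iy}).\]
Its full symbol is
\[ p=-(\xi+\eta\sin x)^2-\eta^2\sin^2x+(i\cos x-b)\eta.\]
Where $|\cos x|\ge\frac34$ we have $|{\rm Im}\,p|\ge\frac14|\eta|$, and elsewhere $P$ is elliptic. So at infinity $|p|$ is comparable to $\Lambda^2=\xi^2+\eta^2\sin^2x+|\eta|$. The vertical derivatives of $p$ are $O(\Lambda)$, and the horizontal ones are $O(|\eta|\Lambda)$. Hence (\ref{eqA}) holds, and (\ref{eqB}) holds with $\varepsilon=0$.

The Atiyah-Singer integral vanishes for a scalar symbol on the two-torus. However, the substitution $y'=y+\cos x$ turns $P$ into $\partial_x^2+\sin^2x\,\partial_{y'}^2+ib\,\partial_{y'}$. Mohsen [Mo2, Section 1] shows that such an operator and its adjoint are maximally hypoelliptic if the loops $b(0,\cdot)$ and $b(\pi,\cdot)$ avoid the odd integers. The index is then a signed sum of the winding numbers of these loops about the odd integers. Here the first loop winds once about $1$, and the second is constant. So $|{\rm Index}\,P|=1$.

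\vskip 6pt
\noindent{\bf The theorem fails for connections with torsion.}
Let $M$ be a compact quotient of the three dimensional Heisenberg group, with invariant frame $X,Y,Z=[X,Y]$. Use the connection for which this frame is parallel, and let $\xi,\eta,\tau$ be the dual coordinates. Put $\Delta=-X^2-Y^2$ and $w=\xi^2+\eta^2$. Symbols of invariant operators compose by the Moyal product with parameter $\tau$, so the symbol of $\Delta^2$ is $w^2-\tau^2$. Therefore $P=(\Delta+Z)(\Delta+iZ)$ has symbol
\[ p=(w+i\tau)(w-\tau)-\tau^2.\]
Its imaginary part vanishes only if $\tau=0$ or $w=\tau$, and then $p=w^2$ or $p=-\tau^2$. So $|p|$ is comparable to $w^2+\tau^2$. The horizontal derivatives of $p$ vanish, and (\ref{eqA}) and (\ref{eqB}) hold with $\varepsilon=\frac12$. But $\Delta+iZ=-(X+iY)(X-iY)$, and the kernel of $X-iY$ contains theta functions of arbitrarily high degree. Thus $P$ has infinite dimensional kernel. In this sense the absence of torsion in Theorem \ref{thmMain} takes the place of the integrability of the foliation in [vE2].

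\section*{References}

\def\item{\vskip2.75pt plus1.375pt minus.6875pt\noindent\hangindent1em}

\item{[AMY]} I.\ Androulidakis, O.\ Mohsen and R.\ Yuncken,
{\sl A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer-Nourrigat conjecture}, arXiv:2201.12060.

\item{[AS1]} M.\ F.\ Atiyah and I.\ M.\ Singer,
{\sl The index of elliptic operators I}, Ann.\ of Math.\ 87 (1968), 484--530.

\item{[AS3]} M.\ F.\ Atiyah and I.\ M.\ Singer,
{\sl The index of elliptic operators III}, Ann.\ of Math.\ 87 (1968), 546--604.

\item{[BF]} R.\ Beals and C.\ Fefferman,
{\sl Spatially inhomogeneous pseudodifferential operators I}, Comm.\ Pure Appl.\ Math.\ 27 (1974), 1--24.

\item{[BvE]} P.\ Baum and E.\ van Erp,
{\sl $K$-homology and index theory on contact manifolds}, Acta Math.\ 213 (2014), 1--48.

\item{[CM]} A.\ Connes and H.\ Moscovici,
{\sl Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology 29 (1990), 345--388.

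\item{[Co]} A.\ Connes,
{\sl Noncommutative Geometry}, Academic Press, 1994.

\item{[Ga]} A.\ V.\ Gavrilov,
{\sl The double exponential map and covariant derivation}, Siberian Math.\ J.\ 48 (2007), 56--61.

\item{[GK]} M.\ Goffeng and A.\ Kuzmin,
{\sl Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\item{[GR]} S.\ G\'omez Cobos and M.\ Ruzhansky,
{\sl Functional calculus for Safarov pseudo-differential operators}, arXiv:2510.06859.

\item{[H\"o1]} L.\ H\"ormander,
{\sl Pseudo-differential operators and hypoelliptic equations}, Proc.\ Sympos.\ Pure Math.\ 10, AMS, 1967, 138--183.

\item{[H\"o2]} L.\ H\"ormander,
{\sl On the index of pseudodifferential operators}, Elliptische Differentialgleichungen, Band II, Akademie-Verlag, Berlin, 1971, 127--146.

\item{[H\"o3]} L.\ H\"ormander,
{\sl The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

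\item{[KV]} M.\ Kashiwara and M.\ Vergne,
{\sl The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent.\ Math.\ 47 (1978), 249--272.

\item{[Mo1]} O.\ Mohsen,
{\sl Index theorem for inhomogeneous hypoelliptic differential operators}, arXiv:2001.00488.

\item{[Mo2]} O.\ Mohsen,
{\sl On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.

\item{[MS]} P.\ McKeag and Y.\ Safarov,
{\sl Pseudodifferential operators on manifolds: a coordinate-free approach}, arXiv:1106.3637.

\item{[Ro]} F.\ Rouvi\`ere,
{\sl Espaces sym\'etriques et m\'ethode de Kashiwara-Vergne}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 19 (1986), 553--581.

\item{[Sa]} Y.\ Safarov,
{\sl Pseudodifferential operators and linear connections}, Proc.\ London Math.\ Soc.\ 74 (1997), 379--416.

\item{[Sh]} M.\ A.\ Shubin,
{\sl Pseudodifferential Operators and Spectral Theory}, second edition, Springer, 2001.

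\item{[vE1]} E.\ van Erp,
{\sl The Atiyah-Singer index formula for subelliptic operators on contact manifolds, Parts I and II}, Ann.\ of Math.\ 171 (2010), 1647--1681 and 1683--1706.

\item{[vE2]} E.\ van Erp,
{\sl The index of hypoelliptic operators on foliated manifolds}, J.\ Noncommut.\ Geom.\ 5 (2011), 107--124.

\item{[vEY]} E.\ van Erp and R.\ Yuncken,
{\sl A groupoid approach to pseudodifferential calculi}, J.\ Reine Angew.\ Math.\ 756 (2019), 151--182.

\item{[Wi]} H.\ Widom,
{\sl A complete symbolic calculus for pseudodifferential operators}, Bull.\ Sci.\ Math.\ 104 (1980), 19--63.

\end{document}
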